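# Attractors for reaction-diffusion equations on arbitrary domains: a proof by domination

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Prizzi and Rybakowski on global attractors for subcritical reaction-diffusion equations with measurable coefficients on an arbitrary open subset of $\mathbb R^3$. Global existence, dissipativity and asymptotic compactness all follow from one pointwise inequality.

## 1. Introduction

This note concerns the long-time behavior of the problem

$$
\begin{aligned}
u_t+\beta(x)u-\sum_{i,j}\partial_i(a_{ij}(x)\partial_ju)&=f(x,u), && x\in\Omega,\ t>0,\\
u&=0, && x\in\partial\Omega,\ t>0,
\end{aligned}\tag{1.1}
$$

where $\Omega\subset\mathbb R^3$ is open and possibly unbounded, and no regularity is required of $\partial\Omega$ or of the $a_{ij}$. Prizzi and Rybakowski [10] proved that, for dissipative $f$ of subcritical growth, (1.1) has a global attractor in $H^1_0(\Omega)$, and that this attractor is compact in a stronger norm.

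The main obstacle is that the embedding $H^1_0(\Omega)\subset L^2(\Omega)$ need not be compact. On $\mathbb R^N$, Babin and Vishik [3] dealt with it by means of weighted spaces. Wang [14] used instead energy estimates localized outside large balls, and Prizzi [9] improved the resulting compactness from $L^2$ to $H^1$. The proof in [10], the only one we know in this generality, continues that line. A Lyapunov functional gives bounds, tail estimates give compactness in $L^2$, and a singular Gronwall inequality transfers this compactness to $H^1_0$. The theory of gradient semiflows then gives the attractor, and estimates of $u_t$ in fractional power spaces give its regularity.

Another method is due to Arrieta, Cholewa, Dlotko and Rodríguez-Bernal [2]; see also [4, 11]. They assume

$$f(x,u)u\le C(x)u^2+D(x)|u| \tag{1.2}$$

and bound $|u|$ by the solution of a linear equation with source $D$. As explained in [10], their argument passes through $L^\infty$-bounds and needs a smooth boundary and smooth coefficients. Moreover, the condition assumed in [10] is not (1.2) but $f(x,u)u\le c(x)$ with $c\in L^1(\Omega)$.

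We take the idea of a linear majorant from [2] and add two observations. First, the hypotheses of [10] *imply* $f(x,u)u\le D(x)|u|$ for an explicit function $D\in H^{-1}(\Omega)$. Hence, with $A$ the elliptic operator in (1.1) and $\phi=A^{-1}D$, Stampacchia's truncation method [12] gives

$$|u(t)|\le \phi+e^{-At}\bigl(|u(0)|-\phi\bigr). \tag{1.3}$$

Second, a majorant in $H^1_0(\Omega)$ already controls the nonlinear term, so no $L^\infty$-bound is needed. Thus (1.3) replaces both the Lyapunov functional and the localized energy estimates. We also need no Gronwall inequality, no information on equilibria, and no estimate of $u_t$ beyond the one read off from the equation. The argument is scalar, like the theorem itself, and does not address the extension to gradient systems mentioned in the introduction of [10].

### Notation

We write $V=H^1_0(\Omega)$, and $|\cdot|_{L^p}$, $|\cdot|_{H^1}$ for the usual norms. Without a subscript, $|v|$ is the pointwise absolute value, and $v^+=\max\{v,0\}$. Inequalities between functions hold almost everywhere. Unless stated otherwise, $C$ denotes constants depending only on the data of (1.1) and on fixed exponents, while $C_R$ may also depend on $R$.

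**Hypothesis 1.1.**

1. $a_{ij}=a_{ji}\in L^\infty(\Omega)$, and there is an $a_0>0$ with $\sum_{i,j}a_{ij}(x)\xi_i\xi_j\ge a_0|\xi|^2$ for a.e. $x$ and all $\xi\in\mathbb R^3$.
2. $\beta$ is measurable, and to each $\varepsilon>0$ corresponds a $C_\varepsilon\ge0$ with $\int_\Omega|\beta|v^2\,dx\le\varepsilon|v|_{H^1}^2+C_\varepsilon|v|_{L^2}^2$ for $v\in V$.
3. For some $\lambda_1>0$, the form
$$q(v,h)=\int_\Omega\Bigl(\sum_{i,j}a_{ij}\partial_iv\,\partial_jh+\beta vh\Bigr)dx$$
satisfies $q(v,v)\ge\lambda_1|v|_{L^2}^2$ for $v\in V$.

**Hypothesis 1.2.**

1. $f(\cdot,u)$ is measurable for all $u$, $f(x,\cdot)$ is $C^1$ for a.e. $x$, and $f_0:=f(\cdot,0)\in L^2(\Omega)$.
2. $|\partial_uf(x,u)|\le\overline C(a(x)+|u|^\rho)$ for a.e. $x$ and all $u$. Here $\overline C\ge 0$, $\rho\in[2,4[$, and $a$ is a measurable function such that, for some $\gamma\in\,]0,1[$,
$$\bigl||a|^{1/2}v\bigr|_{L^2}\le C|v|_{H^1}^\gamma|v|_{L^2}^{1-\gamma},\qquad v\in V. \tag{1.4}$$
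3. $f(x,u)u\le c(x)$ for a.e. $x$ and all $u$, where $0\le c\in L^1(\Omega)$.

We may and do assume $a\ge0$ and $\overline C\ge1$. Inequality (1.4) is the condition $a\in\mathcal E_\gamma$ of [10], minimized over its free parameter. So these are the hypotheses of [10], except that we omit the further assumption $\int_0^uf(x,s)\,ds\le c(x)$, which we do not need.

The form $q$ defines a positive self-adjoint operator $A$ in $L^2(\Omega)$. Let $X^s$, $s\in\mathbb R$, be its fractional power spaces, so that $X^{1/2}=V$ (see Section 2). Set

$$\langle\mathbf f(v),h\rangle=\int_\Omega f(x,v)h\,dx,\qquad v,h\in V.$$

**Definition 1.3.** A number $\alpha\in[0,1/2[$ is *admissible* if $\mathbf f$ maps $V$ into $X^{-\alpha}$ and is Lipschitzian on bounded sets.

Proposition 5.1 shows that admissible numbers exist and include all the exponents used in [10]. Therefore (1.1) generates a local semiflow $\pi$ on $V$. The result to be proved is the following.

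**Theorem 1.4** (Prizzi and Rybakowski [10]). *Under Hypotheses 1.1 and 1.2 the semiflow $\pi$ is global and possesses a global attractor $\mathcal A$. For every admissible $\alpha$, the set $\mathcal A$ is a compact subset of $X^{1-\alpha}$.*

## 2. Preliminaries

Here we fix the functional setting and state the textbook results that we use.

By Hypothesis 1.1 the form $q$ is bounded on $V$. Taking $\varepsilon=a_0/2$, we also have

$$\tfrac{a_0}2|v|_{H^1}^2\le q(v,v)+(a_0+C_\varepsilon)|v|_{L^2}^2\le Cq(v,v).$$

Thus $\|v\|:=q(v,v)^{1/2}$ is an equivalent norm on $V$, and $q$ is closed. The representation theorems for forms [6, Chapter VI, §2] give a self-adjoint operator $A\ge\lambda_1$ whose square root has domain $V$ and satisfies $|A^{1/2}v|_{L^2}=\|v\|$.

For $s\ge0$, $X^s$ is the domain of $A^s$ with norm $|v|_s=|A^sv|_{L^2}$, and $X^{-s}$ is its dual, with norm $|\cdot|_{-s}$. We identify $L^2(\Omega)$ with its dual and write $\langle\cdot,\cdot\rangle$ for the pairing. The spaces $X^s$ are then densely nested, and $A$ and $e^{-At}$ act consistently on them [1, Chapter V]. The map $A\colon X^{s+1}\to X^s$ is an isometric isomorphism, and $\langle Av,h\rangle=q(v,h)$ for $v,h\in V$. With $\mu=\lambda_1/2$, the spectral theorem gives

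$$|e^{-At}v|_{s+r}\le Ct^{-r}e^{-\mu t}|v|_s,\qquad r\ge0,\ t>0, \tag{2.1}$$

$$|v|_{\theta r+(1-\theta)s}\le|v|_r^\theta\,|v|_s^{1-\theta},\qquad r,s\in\mathbb R,\ \theta\in[0,1]. \tag{2.2}$$

**Proposition 2.1.** *Let $\alpha\in[0,1/2[$ and let $g\colon V\to X^{-\alpha}$ be Lipschitzian on bounded sets. For each $u_0\in V$ the equation*

$$u(t)=e^{-At}u_0+\int_0^te^{-A\tau}g(u(t-\tau))\,d\tau \tag{2.3}$$

*has a unique maximal continuous solution $u\colon[0,T[\,\to V$, and $u_0\pi t:=u(t)$ defines a local semiflow on $V$. On $]0,T[$ the function $u$ is differentiable into $X^{-\alpha}$, with $\dot u+Au=g(u)$. If $u$ is bounded in $V$, then $T=\infty$.*

This is [5, §§3.3–3.4] with base space $X^{-\alpha}$, relative to which $V$ is the fractional power space of order $\alpha+1/2<1$. Since $\alpha$ does not appear in (2.3), all admissible exponents give the same semiflow for $g=\mathbf f$.

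For a global semiflow, a set $K$ is *invariant* if $K\pi t=K$ for all $t\ge0$. Equivalently, each point of $K$ lies on a full solution in $K$. A *global attractor* is a compact invariant set each neighborhood of which contains $B\pi t$ for all large $t$, whenever $B$ is bounded.

**Proposition 2.2** ([7, Chapter 3], [13, Chapter I, §1]). *A global semiflow $\pi$ on a Banach space has a global attractor provided that*

1. *there is a bounded set which, for each bounded $B$, contains $B\pi t$ for all large $t$;*
2. *$(v_n\pi t_n)_n$ has a convergent subsequence whenever $(v_n)_n$ is bounded and $t_n\to\infty$.*

## 3. A result on semilinear parabolic equations

The next statement takes the place of [10, Theorem 3.2]. Its proof uses the classical device of freezing the source term in (2.3), as in [5, §3.2].

**Proposition 3.1.** *In the setting of Proposition 2.1, suppose that $\pi$ is global. Let $K$ be invariant, compact in $V$, and bounded in $X^\eta$ for some $\eta>1/2$. Then $K$ is a compact subset of $X^{1-\alpha}$.*

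*Proof.* In this proof constants may depend on $K$. Every solution $u$ in $K$ satisfies $|\dot u|_{-1/2}=|g(u)-Au|_{-1/2}\le C$. Interpolating between $X^{-1/2}$ and $X^\eta$, we get

$$\|u(t)-u(t')\|\le C|t-t'|^\delta,\qquad \delta=\frac{\eta-1/2}{\eta+1/2}>0. \tag{3.1}$$

Fix $t>0$. Each point of $K$ equals $u(t)$ for some solution $u$ in $K$, and by (2.3)

$$u(t)=\Bigl[e^{-At}u(0)+(I-e^{-At})A^{-1}g(u(t))\Bigr]+\int_0^te^{-A\tau}\bigl(g(u(t-\tau))-g(u(t))\bigr)d\tau.$$

The bracket is a continuous $X^{1-\alpha}$-valued function of the pair $(u(0),u(t))\in K\times K$, so it stays in a compact subset of $X^{1-\alpha}$. By (2.1) and (3.1), the $X^{1-\alpha}$-norm of the integral is at most $C\int_0^t\tau^{\delta-1}d\tau\le Ct^\delta$.

As $t>0$ is arbitrary, $K$ is a totally bounded subset of $X^{1-\alpha}$. It is closed there because it is closed in $V$. ∎

## 4. Two linear lemmas

Both lemmas are standard, and we include their short proofs. For the first, compare [5, p. 28, Exercise 11].

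**Lemma 4.1.** *Let $0\le\theta/2<\alpha<1/2$, and let $N$ be a seminorm on $V$ with $N(h)\le C\|h\|^\theta|h|_0^{1-\theta}$. Then $N(h)\le C|h|_\alpha$ for $h\in V$.*

*Proof.* We have $h=\int_0^\infty Ae^{-At}h\,dt$ as an improper integral in $V$, and $N$ is continuous on $V$. By (2.1),

$$N(Ae^{-At}h)\le Ct^{\alpha-1-\theta/2}e^{-\mu t}|h|_\alpha,$$

and the right-hand side is integrable over $]0,\infty[$. ∎

Recall that, for any open set $\Omega$, $v\in V$ implies $v^+\in V$ and $\nabla v^+=\mathbf 1_{\{v>0\}}\nabla v$ (see [8, Chapter 4]). Consequently

$$q(v,v^+)=\|v^+\|^2,\qquad \|v^+\|\le\|v\|,\qquad \bigl\||v|\bigr\|=\|v\|. \tag{4.1}$$

**Lemma 4.2.** *Let $z\colon[0,T[\,\to V$ be continuous, and differentiable into $X^{-1/2}$ on $]0,T[$. If $z(0)\le0$ and $\langle\dot z+Az,z^+\rangle\le0$ on $]0,T[$, then $z(t)\le0$ for all $t$.*

*Proof.* The function $y(t)=|z^+(t)|_{L^2}^2$ is continuous and $y(0)=0$. Since $r\mapsto(r^+)^2$ is convex,

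$$2\langle z(\tau)-z(t),z^+(t)\rangle\le y(\tau)-y(t)\le2\langle z(\tau)-z(t),z^+(\tau)\rangle.$$

As $\tau\to t>0$, the function $z^+(\tau)$ stays bounded in $V$ and tends to $z^+(t)$ in $L^2$, hence weakly in $V$. Dividing by $\tau-t$ and using (4.1), we find

$$y'=2\langle\dot z,z^+\rangle\le-2q(z,z^+)\le0.$$

So $y\equiv0$. ∎

## 5. Two nonlinear estimates

**Proposition 5.1.** *Suppose that either*

1. *$\max\{\gamma/2,(\rho-2)/4\}<\alpha<1/2$, or*
2. *$\alpha=0$, $\rho=2$ and $|av|_{L^2}\le C\|v\|$ for $v\in V$.*

*Then $\alpha$ is admissible, and*

$$|\mathbf f(v)|_{-\alpha}\le C(1+\|w\|^{\rho+1})\qquad\text{whenever } v,w\in V,\ |v|\le w. \tag{5.1}$$

These two cases are exactly the choices of $\alpha$ in [10, Proposition 5.3], and the Lipschitz estimate is obtained as it is there.

*Proof.* Let $r=6/(5-\rho)\in[2,6[$. For $v,\tilde v,h\in V$, the mean value theorem and Hölder's inequality give

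$$
\begin{aligned}
\int_\Omega|f(x,v)-f(x,\tilde v)|\,|h|\,dx\le{}&\overline C\,|a^{1/2}(v-\tilde v)|_{L^2}|a^{1/2}h|_{L^2}\\
&+\overline C\bigl(|v|_{L^6}^\rho+|\tilde v|_{L^6}^\rho\bigr)|v-\tilde v|_{L^6}|h|_{L^r}.
\end{aligned}\tag{5.2}
$$

Since $V\subset L^6(\Omega)$, we have $|h|_{L^r}\le C\|h\|^\theta|h|_0^{1-\theta}$ with $\theta=(\rho-2)/2$. In case 1, this inequality, (1.4) and Lemma 4.1 yield

$$|a^{1/2}h|_{L^2}+|h|_{L^r}\le C|h|_\alpha.$$

In case 2 we have $r=2$, and we replace the first term on the right of (5.2) by $\overline C|a(v-\tilde v)|_{L^2}|h|_{L^2}$. In both cases admissibility follows, because $\mathbf f(0)=f_0\in L^2(\Omega)$.

For (5.1), take $\tilde v=0$ and note that the right-hand side does not decrease when $v$ is replaced by $w$. ∎

The next lemma is the key step, and the only place where Hypothesis 1.2(3) is used.

**Lemma 5.2.** *Let $p=\rho+2$ and*

$$D=|f_0|+\overline C\bigl(\sqrt{ac}+c^{1-1/p}\bigr).$$

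*Then $h\mapsto\int_\Omega Dh\,dx$ belongs to $X^{-1/2}$, and $f(x,u)\operatorname{sign}u\le D(x)$ for a.e. $x$ and all $u\ne0$.*

*Proof.* Put $s=|u|>0$. Hypothesis 1.2 bounds $f(x,u)\operatorname{sign}u$ from above both by $c/s$ and by $|f_0|+\overline C(as+s^{p-1})$. For $m\ge0$ the function $y\mapsto\min\{m,y\}$ is subadditive on $[0,\infty[$. As $\overline C\ge1$, it follows that

$$f(x,u)\operatorname{sign}u\le|f_0|+\overline C\min\{c/s,\,as\}+\overline C\min\{c/s,\,s^{p-1}\}.$$

We bound each minimum by the weighted geometric mean in which $s$ cancels:

$$(c/s)^{1/2}(as)^{1/2}=\sqrt{ac},\qquad (c/s)^{1-1/p}(s^{p-1})^{1/p}=c^{1-1/p}.$$

This proves the inequality. Finally, since $2\le p\le6$, every $h\in V$ satisfies

$$\int_\Omega D|h|\,dx\le|f_0|_{L^2}|h|_{L^2}+\overline C|c|_{L^1}^{1/2}|a^{1/2}h|_{L^2}+\overline C|c|_{L^1}^{1-1/p}|h|_{L^p}\le C\|h\|.\qquad∎$$

## 6. Domination and the existence of attractors

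From now on $\pi$ is the semiflow of Proposition 2.1 with $g=\mathbf f$. By Lemma 5.2, $\phi:=A^{-1}D$ belongs to $V$.

**Theorem 6.1.** *Every solution $u\colon[0,T[\,\to V$ of $\pi$ satisfies*

$$|u(t)|\le w(t):=\phi+e^{-At}\bigl(|u(0)|-\phi\bigr),\qquad t\in[0,T[.$$

*Proof.* The function $w$ is continuous into $V$, with $w(0)=|u(0)|$ and $\dot w+Aw=D$ for $t>0$. Since $D\ge0$, Lemma 4.2 applied to $-w$ gives $w\ge0$.

Now let $z=\pm u-w$, so that $z(0)\le0$. Wherever $z>0$ we have $\pm u>0$, and hence $\pm f(x,u)\le D$ by Lemma 5.2. Therefore

$$\langle\dot z+Az,z^+\rangle=\int_\Omega\bigl(\pm f(x,u)-D\bigr)z^+\,dx\le0,$$

and Lemma 4.2 gives $z\le0$. ∎

By (2.1) and (4.1), the majorant satisfies

$$\|w(t)-\phi\|\le C_Re^{-\mu t}\qquad\text{if }\|u(0)\|\le R. \tag{6.1}$$

Fix $\sigma$ with $\max\{\gamma/2,(\rho-2)/4\}<\sigma<1/2$, and then fix $\eta\in\,]1/2,1-\sigma[$.

**Corollary 6.2.** *The semiflow $\pi$ is global. There is a constant $M$, and for each $R$ a time $t_R$, such that $|v\pi t|_\eta\le M$ whenever $\|v\|\le R$ and $t\ge t_R$.*

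*Proof.* Let $u$ be a maximal solution with $\|u(0)\|\le R$. By Theorem 6.1, (5.1) and (6.1),

$$|\mathbf f(u(t))|_{-\sigma}\le C+C_Re^{-\mu t}$$

as long as $u$ exists. Insert this into (2.3). For $s\in\{1/2,\eta\}$ we have $s+\sigma<1$, so (2.1) gives

$$
\begin{aligned}
|u(t)|_s&\le CRt^{1/2-s}e^{-\mu t}+\int_0^t\tau^{-s-\sigma}e^{-\mu\tau}\bigl(C+C_Re^{-\mu(t-\tau)}\bigr)d\tau\\
&\le C+C_R\bigl(t^{1/2-s}+t^{1-s-\sigma}\bigr)e^{-\mu t}.
\end{aligned}
$$

For $s=1/2$ this shows that $u$ is bounded in $V$, hence global. For $s=\eta$ it gives the second assertion with $M=C+1$. ∎

**Corollary 6.3.** *If $(v_n)_n$ is bounded in $V$ and $t_n\to\infty$, then $y_n:=v_n\pi t_n$ has a subsequence converging in $V$.*

*Proof.* By Corollary 6.2 we may assume $|y_n|_\eta\le M$ for all $n$. Extended by zero, the $y_n$ are bounded in $H^1(\mathbb R^3)$. By Rellich's theorem and a diagonal argument, a subsequence converges in $L^2(B_k)$ for every ball $B_k=\{|x|<k\}$, $k\in\mathbb N$.

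By Theorem 6.1 and (6.1), $|y_n|\le\phi+r_n$ with $r_n\to0$ in $L^2(\Omega)$. So, along the subsequence,

$$\limsup_{m,n\to\infty}|y_n-y_m|_{L^2}\le2|\phi|_{L^2(\Omega\setminus B_k)}\qquad\text{for every }k.$$

Letting $k\to\infty$, we see that the subsequence is Cauchy in $X^0$. It is bounded in $X^\eta$ and $\eta>1/2$, so by (2.2) it is Cauchy in $X^{1/2}=V$. ∎

*Proof of Theorem 1.4.* By Corollaries 6.2 and 6.3, $\pi$ is global and satisfies both conditions of Proposition 2.2. Hence it has a global attractor $\mathcal A$. Since $\mathcal A$ is bounded in $V$ and $\mathcal A=\mathcal A\pi t$ for all $t\ge0$, Corollary 6.2 shows that $\mathcal A$ is bounded in $X^\eta$. For any admissible $\alpha$, Proposition 3.1 now shows that $\mathcal A$ is a compact subset of $X^{1-\alpha}$. ∎
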